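\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{listings}
\begin{document}

\title{Finding All Palindromes in Parallel\\ with Optimal Time and Work}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give a deterministic algorithm which finds all maximal palindromes of a length $n$ string in $O(\log\log n)$ time on a common CRCW PRAM with $n/\log\log n$ processors. Letters are only tested for equality. This removes a factor of $\log n$ from the work of the 1995 algorithm by Apostolico, Breslauer, and Galil and matches the lower bound of Breslauer and Galil.
\end{abstract}

\section{Introduction}

A palindrome is a string that reads the same in both directions. A string of length $n$ can contain quadratically many occurrences of palindromes, but all of them are described by $O(n)$ numbers: the radii of the \emph{maximal} palindromes, one for each center. Many algorithms on palindromes start by computing these radii.

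Sequentially, the radii are found in $O(n)$ time by Manacher's algorithm \cite{Man75}. It works over a \emph{general} alphabet, where the only operation on letters is the equality test. In the parallel setting, Crochemore and Rytter \cite{CR91} obtained $O(\log n)$ time and $O(n\log n)$ work for integer alphabets. Apostolico, Breslauer, and Galil \cite{ABG95} achieved $O(\log\log n)$ time and $O(n\log n)$ work over a general alphabet; they reached linear work only for alphabets of constant size, in $O(\log n)$ time. For the easier problem of finding the palindromic \emph{prefixes}, Breslauer and Galil \cite{BG95} got $O(\log\log n)$ time and linear work simultaneously, and proved this time optimal. Recent papers \cite{GHSS23,Pis25} find maximal palindromes in a constant number of rounds in the MPC model. They use random fingerprints of integer strings, and a round includes a long sequential computation on each machine.

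Thus the question remained whether all maximal palindromes can be found within the same bounds as the palindromic prefixes. We answer it in the affirmative.

\begin{theorem}\label{main}
All maximal palindromes of a length $n$ string over a general alphabet can be found deterministically in $O(\log\log n)$ time by a common CRCW PRAM with $n/\log\log n$ processors.
\end{theorem}

We are not aware of an earlier algorithm with linear work and polylogarithmic time over a general alphabet, or of one with the bounds of Theorem~\ref{main} over the binary alphabet.

The logarithmic overhead in \cite{ABG95} arises because each of the $\log n$ scales of radii costs linear work. Periodicity alone does not remove it: Zimin words are square-free, yet their radii sum to $\Theta(n\log n)$. Manacher's algorithm saves work because whatever lies in the right half of a palindrome has already been seen in its left half. A parallel algorithm must exploit such copies before it knows where the palindromes are. We test candidate centers at places chosen so that successful tests certify many different substrings as copies of earlier ones. Nothing more is computed inside a copy, and its processors are lent to the rest of the string.

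Section~\ref{sec:narrow} collects the tools and computes the radii lying in a narrow band of values. Section~\ref{sec:probe}, the core of the paper, describes the testing procedure and its scheduling. In Sect.~\ref{sec:wide} we use it to make the band exponentially wider; doing so twice proves Theorem~\ref{main}.

\paragraph*{Definitions and Notation.}
We write $(a,b]$ for the interval $\{a{+}1,\ldots,b\}$ of positions and $S(a,b]$ for the corresponding substring of $S=S[1..N]$. Positions outside $(0,N]$ hold distinct dummy letters, not occurring in $S$. An interval has \emph{period} $p$ if $S[i]=S[i{+}p]$ whenever it contains both $i$ and $i{+}p$. By the Fine--Wilf theorem, an interval of length at least $p+p'$ with periods $p,p'$ has period $\gcd(p,p')$. Also, if an interval has period $p$ and its subinterval of length at least $p$ has a period $g$ dividing $p$, then the whole interval has period $g$.

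The \emph{center} $c$ is the gap between the positions $c$ and $c{+}1$; it belongs to an interval if the position $c$ does. Its \emph{radius} $R(c)$ is the largest $r\ge0$ such that $S(c{-}r,c{+}r]$ is a palindrome. Writing each letter twice turns all palindromes into even-length ones. So we assume that this is done, let $n$ be the resulting length, and compute $R$.

In a common CRCW PRAM, processors writing simultaneously to one cell must write the same value. Words have $O(\log n)$ bits and support the usual arithmetic. Logarithms are binary. We fix $t$ to be the least power of two with $t\ge\max(16,\log\log n)$. An algorithm processing a string of length $N=O(n)$ is \emph{fast} if it takes $O(t)$ time on $O(\lceil N/t\rceil)$ processors. All constants in $O$-terms are absolute.

\section{Radii in a Narrow Band}\label{sec:narrow}

\subsection{Parallel toolkit}

We use the following deterministic algorithms for the common CRCW PRAM.

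\begin{description}
\item[(T1)] All occurrences of a pattern in a text of length $m$ can be found in $O(\log\log m)$ time and $O(m)$ work. Within the same bounds, for a length $m$ string $X$ with the smallest period $p$, one can compute $\pi=\min(p,\lceil m/2\rceil)$ and, for each $0<d<\pi$, a \emph{witness} $i$ with $X[i]\ne X[i{+}d]$ \cite{BG90,CCG93}.
\item[(T2)] The first nonzero entry of an array of size $m$ can be found in $O(1)$ time and $O(m)$ work \cite{FRW88}. The nearest larger entries on both sides of every entry can be found in $O(\log\log m)$ time and $O(m)$ work \cite{BSV93}. In particular, every entry can find the nearest marked entries.
\item[(T3)] For nonnegative integers $a_1,\ldots,a_m\le m$, one can compute \emph{approximate prefix sums} $b_0=0,b_1,\ldots,b_m$, which satisfy $b_i-b_{i-1}\ge a_i$ and $b_i\le2(a_1+\cdots+a_i)$. This takes either $O(1)$ time and $m^{O(1)}$ work, or $O(\log\log m)$ time and $O(m)$ work \cite{GZ95}; see also \cite{KSS26} for the first version.
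\item[(T4)] Exact prefix sums of $m$ bits can be computed in $O(\log m/\log\log m)$ time and $m^{O(1)}$ work \cite{CV89}.
\end{description}

By (T3), items of sizes $a_i$ can be given disjoint segments in an array of at most twice their total size; larger numbers are handled by padding the input with zeroes. The linear-work algorithms above can be slowed down, so $k$ instances of the same size $m=O(n)$ take $O(t)$ time on $O(\lceil km/t\rceil)$ processors.

\subsection{Palindromes with close centers}

It is well known that long palindromes with close centers form a periodic structure. Versions of the next lemma are used in \cite{ABG95,GHSS23,Pis25}; we prove the one we need.

\begin{lemma}\label{close}
Let $\Gamma$ be a set of centers of radius at least $3r$, with the least element $c'$ and the greatest element $c''$, where $0<c''-c'\le r$. Let $g$ be the greatest common divisor of the differences of its elements.\\
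\emph{1)} The interval $V=(c'{-}3r,c''{+}3r]$ has period $2g$.\\
\emph{2)} Let $(a,b]\supseteq V$ be the maximal interval with period $2g$. For $c\in\Gamma$ one has $R(c)\ge\min(c{-}a,b{-}c)$, with equality if $2c\ne a+b$.\\
\emph{3)} For $c\in\Gamma\setminus\{c',c''\}$ put $R'(c)=R(c')+c-c'$ and $R''(c)=R(c'')+c''-c$. If $R'(c)\ne R''(c)$, then $R(c)=\min(R'(c),R''(c))$.
\end{lemma}

\begin{proof}
1) If $c<c+d$ are in $\Gamma$, then composing the reflections in these centers shows that $(c{-}3r,c{+}d{+}3r]$ has period $2d\le 2r$. The interval $(c''{-}3r,c'{+}3r]$ has all these periods and length at least $5r$, so it has period $2g$. It lies in $V$, which has period $2(c''{-}c')$. Hence $V$ has period $2g$.

2) The two-sided periodic extension of $V$ is symmetric about $c$, because the palindrome $S(c{-}3r,c{+}3r]$ contains a full period. The string $S$ agrees with this extension on $(a,b]$ and disagrees at $a$ and $b{+}1$. This gives the inequality. If $2c\ne a+b$, then exactly one of the next two letters to be compared disagrees with the extension, so they mismatch.

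3) If $c'<(a{+}b)/2<c''$, then $R'(c)=c-a$ and $R''(c)=b-c$, and we apply 2). If $(a{+}b)/2\le c'$, then $R(c)=b-c=R''(c)$, while $R'(c)>R(c')\ge b-c'>R''(c)$. The remaining case is symmetric.\qed
\end{proof}

For a given $r$, a \emph{block} is an interval of the form $(jr,(j{+}1)r]$.

\begin{lemma}\label{sparse}
Let $t\le r\le N$ and suppose that all radii less than $3r$ are known. Then a fast algorithm finds the radii of all centers except at most one per block.
\end{lemma}

\begin{proof}
Call the interval $Z_j=((j{-}2)r,(j{+}3)r]$ periodic if its smallest period is at most $2r$. We find all periodic $Z_j$ and their smallest periods by (T1). Two consecutive periodic intervals overlap in $4r$ positions, so they have the same smallest period, which is a period of their union. By (T2), each periodic $Z_j$ finds both ends of the maximal sequence of consecutive periodic intervals containing it. The common period extends beyond the union of this sequence by less than $r$ positions on each side. So $O(r)$ comparisons at the two ends determine the maximal interval with this period.

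Let $\Gamma$ consist of the centers of radius at least $3r$ in the block $(jr,(j{+}1)r]$, and let $|\Gamma|\ge2$. In the notation of Lemma~\ref{close}, $Z_j\subseteq V$. Hence $Z_j$ is periodic, its smallest period divides $2g$, and the maximal interval just computed is $(a,b]$. Lemma~\ref{close}(2) gives the radii of all centers in $\Gamma$ other than $(a{+}b)/2$.\qed
\end{proof}

\subsection{Manacher's algorithm on blocks}

An algorithm \emph{solves the band} $[x,y)$ if it reports $R(c)$ for every $c$ with $x\le R(c)<y$. It may report other radii too, but never a wrong value. A ratio $\rho=\rho(n)$ is \emph{tractable} if some fast algorithm, given $S$ and an integer $x\ge1$, solves the band $[x,\rho x)$. If an integer $\rho$ is tractable, then so is any fixed power of $\rho$. Radii bounded by a constant, including zero, are found naively.

We often run an algorithm on a \emph{window} $W$, that is, on a substring, and discard the palindromes touching an end of $W$. The remaining answers are correct for $S$. They include each radius $R(c)$ from the band such that $(c{-}R(c){-}1,c{+}R(c){+}1]\subseteq W$.

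\begin{proposition}\label{base}
The ratio $t$ is tractable.
\end{proposition}

\begin{proof}
We may assume $4\le x\le N$. If $N>3tx$, we process in parallel the windows of length $3tx$ taken at every $tx$ positions; their total length is $O(N)$. So let $N\le3tx$. We have $P=\lceil N/t\rceil$ processors. With $r=\lfloor x/4\rfloor$, there are $O(t)$ blocks.

In a block $(z,z{+}r]$, call a center $c$ \emph{long} if $c+R(c)\ge z+4r$. Long centers have radius at least $3r$, and the others have radius less than $4r\le x$. The center $c$ is long if and only if $S(2c{-}z{-}4r,2c{-}z]$ is the reversal of $S(z,z{+}4r]$. So all long centers are found by one call to (T1) of size $O(r)$ per block. These calls are made in parallel, and the first and last long centers of each block are found by (T2).

Now scan the blocks from left to right. In each block we compute at most three radii explicitly: those of the first and the last long center, and then that of the long center with $R'(c)=R''(c)$, if any (this linear equation has one solution). After that, Lemma~\ref{close}(3) gives the radius of any long center of the block in $O(1)$ time.

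Let $e=a+R(a)$ be the maximum right end among the palindromes computed explicitly in the previous blocks; initially $e=0$. To compute $R(c)$, we start from a lower bound $v$. If $c<e$, then by symmetry
\[
\min(R(c),e-c)=\min(R(2a-c),e-c).
\]
If $c<e$ and $2a-c$ is long, this minimum is known and we take it as $v$. Otherwise $v=0$. In all cases
\[
R(c)-v\le4r+\max(0,\,c+R(c)-e).
\]
We extend the palindrome from radius $v$, making $P$ comparisons per step and locating the first mismatch by (T2). The last term of the bound is at most the increase of $e$ after this block. So the differences $R(c)-v$ sum to $O(N)$, and the scan takes $O(t+N/P)=O(t)$ time. Finally, the radii of all long centers are written out in parallel.\qed
\end{proof}

\section{Testing Many Guesses with Few Comparisons}\label{sec:probe}

\subsection{Nodes, ranges, guesses}\label{ssec:tree}

Let $h$ be a power of two with $t\le h\le2^t$. Take a prime $q$ with $h^5<q<2h^5$ and put $B=h^2q^2$; thus $h^{12}<B<h^{13}$. Let $L$ be a multiple of $tB^\kappa$, where $\kappa\ge5$ is a sufficiently large constant, and put $N_i=LB^i$. We assume that the length $N$ of $S$ is a multiple of $N_H$, where $1\le H\le h/\log h$.

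The \emph{nodes} of level $i$, $0\le i\le H$, are the intervals $(jN_i,(j{+}1)N_i]\subseteq(0,N]$. They form a forest of complete $B$-ary trees with leaves at level 0. The children of a node are also called its \emph{cells}. For a cell $K$, we write $K^+$ for $K$ extended by $|K|$ positions on each side.

For each $s=2^jN_i/h^2$ with $0\le j<\log h$, we cut every node of level $i\ge1$ into intervals of length $s$, called its \emph{ranges}. Such a range $J$ consists of $\|J\|=2^jq^2$ cells. A node has fewer than $2h^2$ ranges, and any two of them are nested or disjoint. In the whole forest, ranges have at most $h$ different lengths.

A \emph{guess} for a range $J$ of a node $u$ assigns to each cell $K\subseteq J$ a translation or a reflection $\varphi_K$ of the integers such that $\varphi_K(K^+)$ lies in $u$, to the left of $K$. It is stored in $O(1)$ words, from which $\varphi_K$ is computable in $O(1)$ time. The guess \emph{holds} at $K$ if $S[\varphi_K(j)]=S[j]$ for all $j\in K^+$, and \emph{fails} at $K$ otherwise. To \emph{probe} it at $K$ is to make all these $3|K|$ comparisons.

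We will mark some cells as \emph{copied}. A node is \emph{original} if neither it nor any of its ancestors is copied. The rest of the section proves the following statement.

\begin{proposition}\label{probing}
Suppose that each range is given at most $8h^2$ guesses. A fast algorithm marks some cells as copied and some ranges as \emph{heavy} so that\\
\emph{(a)} each copied cell is supplied with a guess that holds at it;\\
\emph{(b)} the total length of heavy ranges is $O(N)$;\\
\emph{(c)} if a range of an original node $u$ is not contained in a heavy range of $u$, then each of its guesses is supplied with a cell at which it fails.
\end{proposition}

Every node, including the leaves, gets $h^{O(1)}$ \emph{control} processors for bookkeeping. The exponent will not depend on $\kappa$, so for large $\kappa$ there are $O(N/t)$ of them in total. Letters are compared by other processors, introduced in Sect.~\ref{ssec:sched}.

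\subsection{The job of one node}

Fix an internal node $u$. It has at most $16h^4<q$ guesses; we identify them with distinct residues $\alpha$ modulo $q$ and write $J_\alpha$ for the range of $\alpha$. Number the cells of $u$ from 0 and let $y_0,y_1$ be the two lowest $q$-ary digits of the number of a cell. For $1\le k\le q$ define
\[
A_\alpha(k)=\{\text{cells of }J_\alpha\text{ with }(y_0+\alpha y_1)\bmod q<k\}.
\]
This is the standard pairwise independent family (see, e.g., \cite{CG89}). All pairs $(y_0,y_1)$ occur in a range equally often, and for $\alpha\ne\beta$ the map $(y_0,y_1)\mapsto(y_0{+}\alpha y_1,y_0{+}\beta y_1)$ is a bijection modulo $q$. Hence $|A_\alpha(k)|=k\|J_\alpha\|/q$ and
\begin{equation}\label{indep}
|A_\alpha(k)\cap A_\beta(k')|=\frac{|A_\alpha(k)|\cdot|A_\beta(k')|}{\|J_\alpha\|}
\qquad\text{if }\alpha\ne\beta,\ J_\beta\subseteq J_\alpha .
\end{equation}

The \emph{job} of $u$ has an integer parameter $\lambda\ge2$ and consists of $1+\lceil\log_\lambda q\rceil$ \emph{rounds}. It maintains a set $G_\alpha$ of cells at which $\alpha$ is known to hold. Initially all these sets are empty and all guesses are active. For a range $J$, let $D(J)=\sum_{J_\alpha\subseteq J}|G_\alpha|$.

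\begin{lstlisting}
for (j = 0; j $\le\lceil\log_\lambda q\rceil$; j++)
    k = min($\lambda^j$, $q$)
    for each active guess $\alpha$ in parallel
        probe $\alpha$ at all cells of $A_\alpha(k)$
        if (some probe fails)
            record a failing cell, deactivate $\alpha$
        else
            $G_\alpha$ = $A_\alpha(k)$
    for each range $J$ in parallel
        compute $\tilde D(J)$ with $D(J)\le\tilde D(J)\le 2D(J)$
        if ($\tilde D(J)\ge\|J\|$)
            call $J$ saturated, deactivate all $\alpha$ with $J_\alpha\subseteq J$
\end{lstlisting}

At the end, the cells of $\bigcup_\alpha G_\alpha$ are marked as copied and the inclusion-maximal saturated ranges as heavy. We write $f(u)$ for the fraction of the cells of $u$ marked as copied.

The probes of a round are placed by (T3) in a \emph{list}, at most half of whose entries are blank. Apart from executing this list, a round takes $O(1)$ time on the control processors, by (T2) and (T3).

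\begin{lemma}\label{job}
When the job is finished,\\
\emph{1)} each guess has a recorded failing cell or its range lies in a heavy range;\\
\emph{2)} the total length of heavy ranges is at most the number of letter comparisons made by the job;\\
\emph{3)} the total length of its lists is at most $(2/h+12\lambda^2f(u))B$.
\end{lemma}

\begin{proof}
Let $D=\sum_\alpha|G_\alpha|$ at the end of the job.

1) A guess is deactivated only for one of these two reasons. If it passes the last round, then $|G_\alpha|=\|J_\alpha\|$ and $J_\alpha$ becomes saturated.

2) A saturated range has $D(J)\ge\|J\|/2$. Heavy ranges are disjoint, so they contain at most $2D$ cells. The job made at least $D$ probes, each costing three times the length of a cell.

3) In the first round, the guesses with ranges inside $J$ are probed at most $8h^2\log h\cdot\|J\|/q\le\|J\|/h$ times in total. So this round has at most $B/h$ probes, and $D(J)\le\|J\|$ after it. In a later round, $D(J)$ does not change if $J$ is already saturated. Otherwise it is less than $\|J\|$ before the round and grows by a factor of at most $\lambda$. Thus always $D(J)\le\lambda\|J\|$, and \eqref{indep} yields
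\[
\sum_{\alpha,\beta}|G_\alpha\cap G_\beta|\le D+2\sum_\alpha\frac{|G_\alpha|}{\|J_\alpha\|}\,D(J_\alpha)\le3\lambda D .
\]
Apply the Cauchy--Schwarz inequality to the number of sets $G_\alpha$ containing a copied cell. We get $D^2\le f(u)B\cdot3\lambda D$, that is, $D\le3\lambda f(u)B$.

A guess $\alpha$ is probed in round $j\ge1$ only if it passed round $j-1$, and then at most $\lambda|A_\alpha(\lambda^{j-1})|$ times. These bounds form a geometric progression with the sum at most $2\lambda|G_\alpha|$. So the job makes at most $B/h+6\lambda^2f(u)B$ probes, and blanks at most double this number.\qed
\end{proof}

\subsection{Running all jobs at once}\label{ssec:sched}

By Lemma~\ref{job}, an expensive job marks many cells, and the jobs below these cells become unnecessary. But there is no time to process the levels one by one. We run the jobs of all levels together, giving priority to the upper ones.

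The computation consists of \emph{epochs} with $\lambda=16,16^2,16^4,\ldots$, as long as $\lambda\le h$. Between the epochs, some internal nodes are \emph{settled}: their jobs are finished and the results are final. No other marks are kept. Settled nodes are original, and their parents are settled. The \emph{frontier} consists of the unsettled internal nodes that are roots or uncopied children of settled nodes. Let $F(v)$ be the sum of $f(u)$ over the proper ancestors $u$ of $v$. We keep the invariant
\begin{equation}\label{inv}
F(v)\ge\lambda\ \text{ for all frontier nodes $v$}
\end{equation}
at the start of each epoch except the first. Initially no node is settled.

Each leaf owns $L/t$ processors, called \emph{workers}. They are split into $B^5$ equal \emph{squads}, indexed by $\{0,\ldots,B{-}1\}^5$. The workers of the leaves inside copied cells are idle, and we want to reuse them. A global reallocation by (T3) takes $\Theta(t)$ time, which is too slow to repeat in every epoch. The next lemma replaces it with a local rule.

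\begin{lemma}\label{borrow}
At the start of an epoch, $O(\log h/\log\log h)$ time suffices to give each leaf below the frontier its own set of $\Omega(\lambda^5L/t)$ consecutively numbered workers.
\end{lemma}

\begin{proof}
In the first epoch $\lambda$ is a constant, and each leaf uses the workers it owns. Consider a later epoch. A leaf is specified by its root and by $H$ digits, the numbers of the children chosen on the way down.

Let a leaf $w$ lie below a frontier node $v$. Choose five distinct proper ancestors $u_1,\ldots,u_5$ of $v$, listed downwards, and a copied child of each. In the digit string of $w$, replace the digits chosen at $u_1,\ldots,u_5$ with the numbers of these children. Let $w'$ be the resulting leaf and $j_1,\ldots,j_5$ be the overwritten digits. Then $w$ borrows the squad $(j_1,\ldots,j_5)$ of $w'$. It does so for every possible choice.

No squad is borrowed twice, because $w'$ and $j_1,\ldots,j_5$ determine both $w$ and the choice. Indeed, walk down following the digits of $w'$. The path to $v$ has no copied nodes, so the first digit pointing to a copied child is met at $u_1$. Replace it with $j_1$ and continue. The next such digit is met at $u_2$, and so on; after five replacements we have $w$.

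Since $f\le1$, the invariant \eqref{inv} shows that the number of choices is
\[
B^5\!\!\sum_{\{u_1,\ldots,u_5\}}\!\!f(u_1)\cdots f(u_5)\ \ge\ \frac{B^5(F(v)-4)^5}{5!}=\Omega(\lambda^5B^5).
\]
The control processors of $w$ find the valid choices among at most $(HB)^5$ candidates and rank them by (T4). Then they send each borrowed squad the name of $w$ and the rank.\qed
\end{proof}

In an epoch, we start anew, with the current $\lambda$, the jobs of all internal nodes at or below the frontier. The course of a job does not depend on when its probes are executed. So for each of these nodes we can define $f(u)$ as the value it would get if its job were finished; this extends $F$ to the nodes below the frontier.

The $3N_{i-1}$ comparisons of a probe at a node of level $i$ are divided equally among the $B^i$ leaves below this node. Thus the \emph{share} of a leaf is $3L/B$ comparisons, for any $i$. Put $Q=\lambda^5B/t$. The \emph{path of $v$} leads from the frontier down to $v$, including both ends. One \emph{step} of the epoch is as follows.
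\begin{enumerate}
\item Each unfinished job \emph{offers} the next $Q$ entries of its current list, or all remaining entries if there are fewer.
\item Let $\sigma(v)$ be the number of entries offered on the path of $v$. By (T3), the node $v$ computes a number between $\sigma(v)$ and $2\sigma(v)$. Its offer is \emph{accepted} if this number is at most $4Q$.
\item Each leaf executes its shares of the accepted offers of its ancestors. Mismatches are reported by concurrent writes to a flag of the probe.
\item Each job with an accepted offer and an exhausted list completes the round and prepares the next list.
\end{enumerate}

\begin{lemma}\label{epoch}
A step takes $O(1)$ time. After $T_\lambda=\lceil13t/\lambda\rceil+\lceil\log_\lambda q\rceil+1$ steps, the job of every node $v$ with $F(v)<\lambda^2$ is finished.
\end{lemma}

\begin{proof}
Consider the lowest ancestor of a leaf whose offer is accepted. It has $\sigma\le4Q$, so the leaf has at most $4Q$ shares to execute. Its control processors list them, by (T3), in an array of size at most $8Q$. This array describes at most $8Q\cdot3L/B=24\lambda^5L/t$ comparisons, which is $O(1)$ per worker by Lemma~\ref{borrow}.

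Let $F(v)<\lambda^2$. By Lemma~\ref{job}(3), the lists of all jobs on the path of $v$ have total length at most
\[
\bigl(2H/h+12\lambda^2(\lambda^2+1)\bigr)B\le13\lambda^4B=(13t/\lambda)\,Q .
\]
It suffices to show that in each step, until the job of $v$ is finished, either $v$ completes a round or at least $Q$ entries of these lists are executed. This is clear if the offer of $v$ is accepted. Otherwise $\sigma(v)>2Q$. Take the lowest node $v'$ on the path with $\sigma(v')\le2Q$. Since each offer has at most $Q$ entries, $v'$ exists and $\sigma(v')>Q$. All offers on the path of $v'$ are accepted, which proves the claim.\qed
\end{proof}

\begin{proof}[of Proposition~\ref{probing}]
Run each epoch for $T_\lambda$ steps. Then declare a node $v$ settled if all jobs on the path of $v$ are finished and none of them marked the next node of this path as copied. Discard the results of all other jobs of the epoch. A node of the new frontier has not finished its job, since otherwise it would be settled. By Lemma~\ref{epoch} it has $F\ge\lambda^2$, which is \eqref{inv} for the next epoch.

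In the last epoch $\lambda^2>h$, while always $F\le H\le h$. So the final frontier is empty, and all original internal nodes are settled. There are $O(\log\log h)$ epochs, and their total time is
\[
\sum_\lambda O\Bigl(\frac t\lambda+\frac{\log h}{\log\lambda}+\frac{\log h}{\log\log h}\Bigr)=O(t+\log h)=O(t).
\]
Hence the algorithm is fast; in particular, it makes $O(N)$ comparisons. Now (b) follows from Lemma~\ref{job}(2), (c) follows from Lemma~\ref{job}(1), and (a) holds by the definition of $G_\alpha$.\qed
\end{proof}

\section{From a Narrow Band to All Radii}\label{sec:wide}

\subsection{Making the guesses}\label{ssec:guess}

We keep the setting of Sect.~\ref{ssec:tree} and assume that the ratio $h$ is tractable. First we find all radii less than $3h^2$ and apply Lemma~\ref{sparse} with $r=h^2$. The centers whose radii are still unknown are called \emph{open}. They are stored in an array with one slot per block.

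A range is \emph{inner} if it is not among the first six ranges of its length in its node. For an inner range $J=(z{+}2s,z{+}3s]$, put $\ell=s/h^2$ and define
\[
I_J=(z,z{+}s],\qquad X_J=(z{+}s,z{+}s{+}\ell],\qquad U_J=(z{+}s,z{+}4s].
\]
Note that $U_J\subseteq(c,c{+}4s]$ for every $c\in I_J$. Further, each cell $K\subseteq J$ satisfies $K^+\subseteq U_J$ and $|K^+|\le\ell/2$. The range $J$ is responsible for the open centers of radius at least $4s$ in $I_J$. To reduce the number of candidates, we need an \emph{anchor}: an interval of length $\ell$ in $U_J$ having no period $\le\ell/4$.

Each range gets $s/(ht)$ processors, which is at most $N/t$ for all ranges together. They perform the stages 1--3 below in $O(t)$ time and $O(s/h)$ work per range, not counting the two calls to Proposition~\ref{probing}.

\smallskip\noindent
1. By (T1), check whether $X_J$ is an anchor. If not, it has a period $p\le\ell/4$, and we give $J$ a single guess: $\varphi_K$ is a translation by a multiple of $p$ which moves $K^+$ into $X_J$. Apply Proposition~\ref{probing} to these guesses.

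\smallskip\noindent
2. Suppose that a cell $K$ is reported at which the guess for $J$ fails. Let $Y_j$ be $X_J$ shifted right by $j\ell/2$. Call $Y_j$ regular if $S$ agrees on $Y_j$ with the $p$-periodic extension of $X_J$. Then $Y_0$ is regular, while some $Y_k\supseteq K^+$, with $k\le4h^2$ and $Y_k\subseteq U_J$, is not. We test every $h$th of the intervals $Y_0,\ldots,Y_k$ and the last one. Then we test all intervals between the first irregular one found and the tested one preceding it. These $O(h)$ tests cost $O(h\ell)=O(s/h)$ work and produce a regular $Y_j$ with an irregular $Y_{j+1}$.

The interval $Y_{j+1}$ is an anchor. Indeed, its first half is regular. If $Y_{j+1}$ had a period $p'\le\ell/4$, then this half, and hence the whole $Y_{j+1}$, would have period $\gcd(p,p')$. So $Y_{j+1}$ would be regular.

\smallskip\noindent
3. For each range $J$ that has got an anchor, compute the witnesses of the anchor by (T1) and split $I_J$ into $8h^2$ groups of length $\ell/8$. We thin out the open centers of a group by Vishkin's duels \cite{Vis85}. For two such centers $c<c'$, put $d=2(c'-c)\le\ell/4$ and take positions $j,j{+}d$ of the anchor with $S[j]\ne S[j{+}d]$. The mirror image of $j$ in $c$ and that of $j{+}d$ in $c'$ are the same position $2c+1-j$. Its letter differs from $S[j]$ or from $S[j{+}d]$. This proves $R(c)<4s$ or $R(c')<4s$, and we eliminate the corresponding center.

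The duels are arranged as in \cite{BG90}: sequentially within each $t$ consecutive slots, and then along a doubly logarithmic tree, with all pairs dueling at each vertex. This takes $O(t)$ time and work linear in the number of slots, and leaves at most one center per group.

Each survivor $c$ gives a guess for $J$, with $\varphi_K(j)=2c+1-j$ for all $K$. This is a legal guess: $\varphi_K(K^+)\subseteq(z{-}4s,z{+}s]$, and this interval lies in the node of $J$ because $J$ is inner. Apply Proposition~\ref{probing} for the second time, now to these guesses.

\smallskip
From now on, a cell is copied if it is marked in either of the two calls. So a node is original if it is original in both. A range is heavy if it is heavy in either call or is not inner. The ranges which are not inner have total length less than $6N/h$ per level, so heavy ranges have total length $O(N)$.

\subsection{Widening the band}

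The \emph{band of level $i$} is $[4N_i/h^2,\,4N_i/h)$. The \emph{window} of a heavy range $J$ is $J$ extended by $10|J|$ positions on each side.

\begin{lemma}\label{caught}
Let $c$ be an open center in an original node of level $i\ge1$, with $R(c)$ in the band of level $i$. Then $(c{-}R(c){-}1,c{+}R(c){+}1]$ lies in the window of a heavy range of level $i$.
\end{lemma}

\begin{proof}
There is a range length $s$ of level $i$ such that $4s\le R(c)<8s$. Let $(z,z{+}s]$ be the range containing $c$. Since $c+4s\le N$, the interval $J=(z{+}2s,z{+}3s]$ is also a range. The interval from the statement lies within $10s$ positions of $J$, so it suffices to show that $J$ is contained in a heavy range of level $i$.

Assume the contrary. Then $J$ is inner, so it belongs to the same original node as $c$. By Proposition~\ref{probing}(c) for the first call, $J$ has got an anchor. As $R(c)\ge4s$, the center $c$ survives all duels, and its guess holds at all cells of $J$. This contradicts Proposition~\ref{probing}(c) for the second call.\qed
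\end{proof}

\begin{lemma}\label{levels}
If the ratio $h$ is tractable, then a fast algorithm solves the bands of all levels $1,\ldots,H$ simultaneously.
\end{lemma}

\begin{proof}
Perform the computation of Sect.~\ref{ssec:guess}. Then, for each heavy range $J$, solve the band of its level in its window. The band has ratio $h$, so this takes $O(t)$ time on $O(|J|/t)$ processors, and $O(N/t)$ processors are needed in total. They are allocated by one call to the linear-work version of (T3): each heavy range writes its name at the start of its segment, and the processors find these names by (T2).

It remains to transfer the radii into the copied cells. This is done for all levels $i$ in parallel, with one processor per level and slot, that is, with $HN/h^2\le N/t$ processors. Fix $i$. Call a center \emph{terminal} if it is not open or its node of level $i$ is original. By Lemma~\ref{caught}, we know the radius of a terminal center whenever it is in the band of level $i$.

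For a nonterminal center $c$, let $K$ be the topmost copied node containing $c$, and let $\varphi_K$ be the map verified for $K$. We set a pointer from $c$ to its image $\tilde c=\min(\varphi_K(c),\varphi_K(c{+}1))$. Since $|K|\ge N_i$, we have $(c{-}N_i,c{+}N_i]\subseteq K^+$, and therefore
\begin{equation}\label{copy}
\min(R(c),N_i)=\min(R(\tilde c),N_i).
\end{equation}
The parent $u$ of $K$ is original, and $\tilde c$ lies in $u$ to the left of $K$. So the next pointer, if there is one, uses either a cell of $u$ to the left of $K$ or a cell of a lower level. Hence any chain of pointers reaches a terminal center $c^*$ in at most $BH$ moves. Pointer jumping finds $c^*$ for all $c$ in $O(\log h)=O(t)$ time.

If $R(c^*)$ is known and less than $N_i$, we report $R(c)=R(c^*)$. By \eqref{copy}, these answers are correct and include all radii of nonterminal centers in the band of level $i$.\qed
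\end{proof}

\begin{proposition}\label{widen}
Let $h$ be a power of two with $t\le h\le2^t$. If the ratio $h$ is tractable, then so is the ratio $2^h$.
\end{proposition}

\begin{proof}
We must solve a band $[x,2^hx)$ with $x\le N$. If $N$ is bounded by a fixed power of $h$, the assumption suffices. Otherwise there are enough processors to find $q$ by trial division and to tabulate the required powers of $B$ in $O(\log h)$ time.

Let $L_0$ be the least multiple of $tB^\kappa$ which is at least $x$. The bands $[x,4L_0q^2)$ and $[\lceil N/h^2\rceil,N)$ have ratios $h^{O(1)}$, and we solve them by the assumption. Put $H_0=\lfloor h/\log h\rfloor$. For each of the 13 values $L=L_0,hL_0,\ldots,h^{12}L_0$, take the largest $H\le H_0$ with $LB^H\le N$. If there is such an $H\ge1$, pad $S$ with dummy letters to a length divisible by $LB^H$ and apply Lemma~\ref{levels}. Padding at most doubles the length.

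Since $B<h^{13}$, the bands of levels $1,\ldots,H_0$ for these 13 values of $L$ cover $[4L_0q^2,\,4L_0q^2B^{H_0})$. As $B^{H_0}\ge2^h$, they reach beyond $2^hx$. We skipped only the levels with $LB^i>N$. Their bands start above $N/h^2$, and so have been solved already.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{main}]
The ratio $t$ is tractable by Proposition~\ref{base}. Apply Proposition~\ref{widen} with $h=t$ and then with $h=2^t$. We see that the ratio $2^{2^t}\ge n$ is tractable, and the band $[1,n)$ contains all nonzero radii. A constant factor in the number of processors is removed by a constant slowdown.\qed
\end{proof}

\subsection{Optimality and applications}

\begin{corollary}
For $P\le n\log^{O(1)}n$, the deterministic time complexity of finding all maximal palindromes over a general alphabet on a common CRCW PRAM with $P$ processors is $\Theta(n/P+\log\log n)$.
\end{corollary}

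\begin{proof}
For the upper bound, slow down the algorithm of Theorem~\ref{main} if necessary. The radii determine all palindromic prefixes, and finding these requires $\Omega(\lceil n/P\rceil+\log\log_{\lceil1+P/n\rceil}2P)$ time \cite{BG95}. For the stated values of $P$, this is $\Omega(n/P+\log\log n)$.\qed
\end{proof}

\begin{corollary}
A longest palindromic substring, and the longest palindromic suffix of every prefix, can be found within the bounds of Theorem~\ref{main}.
\end{corollary}

\begin{proof}
The maximum radius is found by (T2). The longest palindromic suffix of the $i$th prefix corresponds to the leftmost center $c$ of the doubled string with $c+R(c)\ge2i$. By (T2), select the centers for which $c+R(c)$ is greater than for all earlier centers, and write each of them at the position $c+R(c)$. The required center is the nearest one written at or after $2i$.\qed
\end{proof}

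\section{Conclusion}

We showed that, on a CRCW PRAM over a general alphabet, all maximal palindromes can be found with the same optimal time and work as the palindromic prefixes. The main tool, Proposition~\ref{probing}, does not mention palindromes. It tests translations and reflections alike, so it may be useful for other problems in which each scale of lengths seems to cost linear work.

We made no attempt to reduce the constants, which are large. Apart from finding a practical version of the algorithm, it would be interesting to know whether randomization gives $o(\log\log n)$ time with linear work, since the lower bound of \cite{BG95} concerns deterministic algorithms.

\end{document}
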